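\documentclass{revtex4-1}
\usepackage{amsmath,amssymb,bm,upgreek}

\begin{document}

\title{Near-Unity Pump Absorption and Fluorescence Extraction\\
with a Kaleidoscopic Diamond Light Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Ensembles of nitrogen vacancy (NV) centers in diamond measure magnetic field and temperature with a precision that is usually limited by the number of detected photons~\cite{review}. The light-trapping diamond waveguide (LTDW) of Clevenson \textit{et al.}~\cite{ltdw} raises this number by holding the pump inside a plate through total internal reflection (TIR), and leading NV magnetometers rely on it~\cite{barry,araki}. The same reflections also hold the fluorescence: in air, a polished plate of any outline retains at least 49\% of it. Here we show that a tetrahedron whose mirror images tile space removes this conflict. In water its escape cones cover $99.6\%$ of all directions and leave eight narrow windows in which the pump stays confined. Within geometrical optics, we prove that this escape fraction holds for every emitter position and dipole orientation. We also prove that, in an ideal 3~mm crystal, more than $92\%$ of a focused Gaussian pump has a path of 1~m before its first chance to leak, and more than half has a path of 15~m. The product of the launch, absorption and extraction efficiencies \textit{exceeds $0.96$}, compared with about $0.23$ for the LTDW and at most $0.72$ for any polished plate in the same liquid. The results are analytical; no device was built or simulated.

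Most progress in ensemble optics has treated one of the two colors at a time. Side collection~\cite{lesage} and parabolic concentrators~\cite{wolf} improve the capture of fluorescence. Barry \textit{et al.}\ reached $460~\mathrm{fT\,s^{1/2}}$ by surrounding an LTDW with optics whose simulated efficiency is 92\%, a figure that refers to light that has already left the diamond~\cite{barry}. Araki \textit{et al.}\ recently obtained an 8.8~mm pump path in an LTDW and collected 9.5\% of the pump power as fluorescence~\cite{araki}. A study of coatings and corner excitation reports excitation efficiencies above 0.7~\cite{huji}. The retention of fluorescence in symmetric bodies has been understood since Shurcliff and Jones~\cite{shurcliff}. The usual remedies are textured faces~\cite{yablonovitch}, oblique faces~\cite{gallinelli,omar} and high-index immersion; a diamond cube releases every ray only in a medium of index near 2~\cite{majic}. These remedies also open exits for the pump. We know of no earlier geometry for which nearly complete absorption of a weakly absorbed pump and nearly complete extraction have both been established. Our analysis rests on the classical unfolding of billiard paths~\cite{konig} in Coxeter's kaleidoscopes~\cite{coxeter}, whose planar counterparts have been studied as dielectric resonators~\cite{wysin}.

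The proposed trap is one sixth of a cube of side $L$,
\begin{equation}
K=\{0\le z\le y\le x\le L\},\qquad V=L^3/6 .
\end{equation}
Its four uncoated faces can be cut along two $\{100\}$ and two $\{110\}$ crystal planes. The diamond, of index $n$, is surrounded by a medium of index $n_0$. We write $s=n_0/n=\sin\theta_c$ and $c=\cos\theta_c$, and use $\theta_c=24.6^\circ$ for air and $s=0.55$ ($\theta_c=33.4^\circ$) for water. Repeated reflection gives the four faces eighteen escape cones, centered on the $\langle100\rangle$ and $\langle110\rangle$ directions, where a rectangular plate has six. The directions farthest from all eighteen axes are the eight body diagonals, at the angle
\begin{equation}
\theta_*=\arcsin(1/\sqrt3)=35.26^\circ .
\end{equation}
A ray within $\delta=\theta_*-\theta_c$ of a body diagonal is therefore totally reflected indefinitely. In water $\delta=1.9^\circ$. This is ample for a laser beam, but it captures almost none of the spontaneous emission.

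The pump enters along $\bm e=(1,-1,1)/\sqrt3$ through a small port centered at
\begin{equation}
\bm p=(5,5,3)\,L/7
\end{equation}
on the face $x=y$. The port is an elliptical patch whose projection along $\bm e$ is a disk of radius $r$. A low pedestal on a glass prism touches the diamond there and nowhere else, so the shape of $K$ is unchanged. For glass of index $n/\sqrt2\approx1.71$, the direction $\bm e$ lies at Brewster's angle.

Our figure of merit is the geometric efficiency
\begin{equation}
G=\eta_{in}\,\eta_{abs}\,\eta_{ext}.
\end{equation}
The factors are the probabilities that a pump photon is launched into the trap, that it is then absorbed, and that a fluorescence photon leaves the crystal. If the material emits $\eta_q$ photons per absorbed photon, then $\eta_qG$ photons emerge per incident pump photon. The entrance transmission of 0.83 and escape fraction of 0.272 quoted in Ref.~\cite{ltdw} give $G\approx0.23$ for complete absorption. We use rays with Fresnel reflection and linear absorption constants $\alpha$ for the pump and $\alpha_f$ for the fluorescence. Each encounter with a face may also scatter a photon, with probability at most $\epsilon$. All scattered light is counted as lost. The proofs are given in Methods.

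The first result concerns the fluorescence. Without losses, a dipole of any orientation at any point of $K$ releases exactly the fraction
\begin{equation}
F=\begin{cases}
9(1-c)-\dfrac{24}{\pi}\left[\arccos\dfrac{\sin(\pi/8)}{s}-c\arccos\dfrac{c\tan(\pi/8)}{s}\right], & 22.5^\circ\le\theta_c\le30^\circ,\\[3mm]
1-\dfrac{12}{\pi}\left[c\left(\theta_*-\arccos\dfrac{c}{\sqrt3\,s}\right)+\dfrac{\pi}{3}-\arcsin\dfrac1{2s}\right], & 30.4^\circ\le\theta_c\le\theta_*,\\[3mm]
1, & \theta_c\ge\theta_*
\end{cases}
\label{F}
\end{equation}
of its light. Thus $F=0.783$ in air and $F=0.996$ in water. The light also leaves quickly. Its mean internal path, with permanently trapped photons counted as zero, is at most
\begin{equation}
\ell_f=(3+6\sqrt2)\left[\frac12\ln\frac1{1-s}-\frac s4\right]L ,
\label{lf}
\end{equation}
which is less than $3.01L$ in water. With losses included,
\begin{equation}
\eta_{ext}\ge F-9\epsilon-\left(\alpha_f+\sqrt{14}\,\epsilon/L\right)\ell_f .
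\label{ext}
\end{equation}

The second result concerns the pump, which can leak only by returning to the port. A ray launched exactly along $\bm e$ returns after the short distance $2\sqrt3L$, so the beam should be focused until its divergence fills much of the window. Let $r\le L/100$, and let every ray start within $\sqrt{3/2}\,r$ of $\bm p$. For each starting point, let the distribution of directions be symmetric about $\bm e$, non-increasing away from $\bm e$, and confined to a half-angle below both $\delta$ and $\arctan0.05$. Define the divergence $t$ so that the on-axis probability per unit solid angle is at most $1/(\pi t^2)$. Then the fraction of rays that return to the port within a path $\ell$ is at most
\begin{equation}
Q(\ell)=0.15\left(\frac{r}{tL}\right)^2+\frac{1.3}{\Lambda}\left(\sqrt{\ell}+\sqrt{2.2L/t}\right)^2,
\qquad \Lambda=\frac{4V}{\pi r^2},
\label{Q}
\end{equation}
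and
\begin{equation}
\eta_{abs}\ge1-Q(1/\alpha)-\epsilon\left(9+\frac{\sqrt{14}}{\alpha L}\right).
\label{abs}
\end{equation}
The storage length $\Lambda$ does not depend on $\delta$. Narrowing the windows until they hold only 0.4\% of all directions affects only the terms that contain $t$.

As an example, take $L=3$~mm, $r=10~\upmu$m and a 532~nm Gaussian beam with a $3.9~\upmu$m waist inside the diamond. Then $\eta_{in}>0.996$, $t=0.0127$ and $\Lambda=57$~m. Equation~(\ref{Q}) gives $Q(1~\mathrm m)<0.078$ and $Q(15~\mathrm m)<0.49$. These bounds apply to the whole beam. The meter-long paths calculated in Ref.~\cite{ltdw} belong to selected launch conditions: averaged across the $150~\upmu$m facet of that design, the path to the first leak is below 0.27~m at every input angle. The longer path here comes mainly from the small port, while the tetrahedral shape supplies the extraction.

The third result limits what the established geometry can achieve. Consider any polished right prism, meaning a plate with parallel large faces and perpendicular side walls of arbitrary outline. This class includes the LTDW and plates with chaotic in-plane ray dynamics. For isotropic emission and $\theta_c<45^\circ$,
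\begin{equation}
G\le\eta_{ext}\le1-c+s .
\label{plate}
\end{equation}
No choice of outline, pump alignment or detached collection optics can lift this ceiling. The escape fraction of $K$ exceeds it for all $15^\circ\le\theta_c<45^\circ$. Moreover, for $\theta_c\ge15^\circ$, no polyhedral kaleidoscope has a larger escape fraction than $K$. Table~\ref{table} collects the numbers. The tetrahedron in air already surpasses every polished plate in water. It also remains efficient at $\alpha=0.02~\mathrm{cm^{-1}}$, which by the calibration of Ref.~\cite{ltdw} corresponds to the dilute NV density of $10^{15}~\mathrm{cm^{-3}}$.

\begin{table}[h]
\caption{\textbf{Comparison with plate geometries.} Entries for $K$ use the example beam, with $\alpha=0.45~\mathrm{cm^{-1}}$ as measured in Ref.~\cite{ltdw} and $\alpha_f=\epsilon=0$, unless noted. The losses in the last row are illustrative.}
\label{table}
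\begin{ruledtabular}
\begin{tabular}{llcc}
Geometry & Medium & $\eta_{ext}$ & $G$\\ \hline
LTDW, from the figures of Ref.~\cite{ltdw} & air & $0.272$ & $\approx0.23$\\
Any polished right prism & air & $<0.51$ & $<0.51$\\
Any polished right prism & water & $<0.72$ & $<0.72$\\ \hline
$K$ & air & $0.783$ & $>0.75$\\
$K$ & water & $0.996$ & $>0.96$\\
$K$, $\alpha=0.02~\mathrm{cm^{-1}}$ & water & $0.996$ & $>0.93$\\
$K$, $\alpha_f=0.02~\mathrm{cm^{-1}}$, $\epsilon=4\times10^{-4}$ & water & $>0.969$ & $>0.92$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The immersion need not create a second trap. The crystal fits in a sphere of radius $\sqrt3L/2$. If the medium forms a concentric ball three times larger, every extracted ray meets its surface within $\arcsin(1/3)$ of the normal, where a water--air interface reflects less than 3\%. Collection optics can then be placed outside the ball.

In optically detected magnetic resonance, the shot-noise limit on the resonance frequency is proportional to $\Delta\nu/(C\sqrt{\phi_{det}})$, where $\Delta\nu$ is the linewidth, $C$ the contrast and $\phi_{det}$ the detected photon flux~\cite{dreau}. Field and temperature follow from the difference and the sum of the two spin resonances~\cite{ltdw}. At fixed pump power, material, linewidth, contrast and external detection efficiency, both noise floors therefore scale as $G^{-1/2}$. The value $G>0.96$ halves them relative to the LTDW figures above, and leaves at most about 2\% to be gained from any further increase of $G$. This is a statement about photon efficiency. It does not establish a new sensitivity record, and $G$ is not directly comparable with the measured conversion efficiencies of Refs.~\cite{ltdw,araki}, which include material losses.

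A real device must meet demanding tolerances. By the usual scalar estimate~\cite{bennett}, $\epsilon=4\times10^{-4}$ corresponds to an rms roughness of 0.4~nm. Faces misoriented by an angle $\chi$ deflect a ray by at most $2\chi$ per reflection. For $\chi=10''$, a ray at the $1/e^2$ angle of the example beam then stays confined for at least 150 reflections, compared with about 26 in one absorption length. Edges must also be sharp. A damaged band of width $w$ on each side of every edge covers a fraction $6.3w/L$ of the surface. If the pump sampled the surface evenly, this would cost about 5\% of it per micrometer of $w$ at $\alpha=0.45~\mathrm{cm^{-1}}$; this figure is an estimate and not a bound. Edge diffraction, interference and saturation near the focus lie outside our model, and we do not claim uniform illumination. Finally, Eq.~(\ref{plate}) does not apply to rough or wedged plates.

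In conclusion, four flat faces and a low-index surrounding medium suffice to store a laser beam for meters while releasing nearly all fluorescence within a few crystal lengths. The trap separates the two by direction, so it needs neither a coating nor a resonance. Because the bounds depend on the two media only through their index ratio and losses, they also apply to other weakly absorbing emitters in optically isotropic hosts.

\section*{Methods}

\subsection*{Unfolding}
Reflections in the faces of $K$ generate the maps $\bm x\mapsto\sigma\bm x+2L\bm k$, where $\sigma$ is a signed permutation of the coordinates and $\bm k\in\mathbb Z^3$. The images of $K$ tile space. They are the cells cut out by nine families of parallel planes,
\[
x_i\in L\mathbb Z\quad(\text{three families, spacing }d_j=L),\qquad
x_i\pm x_k\in2L\mathbb Z\quad(\text{six families, spacing }d_j=\sqrt2L).
\]
If we reflect the crystal instead of the ray at each bounce, the ray becomes a straight line with a fixed unit direction $\bm u$. Each bounce becomes a plane crossing at the same angle of incidence. The family with unit normal $\bm m_j$ is crossed at regular intervals $d_j/|\bm u\cdot\bm m_j|$.

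By symmetry we may take $u_1\ge u_2\ge u_3\ge0$. The number of bounces in a path $\ell$ then obeys
\begin{equation}
N(\ell)\le9+\ell\sum_j\frac{|\bm u\cdot\bm m_j|}{d_j}
=9+\frac{\ell}{L}(3u_1+2u_2+u_3)\le9+\sqrt{14}\,\frac{\ell}{L}.
\label{N}
\end{equation}

\subsection*{Escape Fraction}
We ignore the port here and in the next subsection, since its higher index can only raise the transmission bound used below. If $|\bm u\cdot\bm m_j|>c$ for some $j$, the ray meets that family below the critical angle again and again, and escapes with probability one. Otherwise it never escapes. The starting point plays no role.

The dipole orientation plays no role either. If $h(\bm u)$ is invariant under signed permutations, its spherical averages satisfy $\langle hu_iu_k\rangle=\delta_{ik}\langle h\rangle/3$. Weighting $h$ by the pattern $\frac32[1-(\bm u\cdot\hat{\bm d})^2]$ of a dipole $\hat{\bm d}$ thus leaves its average unchanged. Hence $F$ is the fraction of the sphere covered by the eighteen caps of radius $\theta_c$.

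For $\theta_c\le22.5^\circ$ the caps are disjoint and $F=9(1-c)$. For $22.5^\circ\le\theta_c\le30^\circ$ the only overlaps are the 24 lenses between $\langle100\rangle$ and $\langle110\rangle$ caps whose centers are $45^\circ$ apart. Each lens consists of two cap segments cut off at distance $\pi/8$ from the center. Its area is four times the bracket in the first line of Eq.~(\ref{F}), which proves that line.

For larger $\theta_c$, consider the spherical triangle $u_1\ge u_2\ge u_3\ge0$, which is $1/48$ of the sphere. Its vertices are $A=[100]$, $B=[110]$ and $C=[111]$. In it, $\max_j|\bm u\cdot\bm m_j|$ is the larger of $u_1$ and $(u_1+u_2)/\sqrt2$, so only the caps about $A$ and $B$ matter. The perpendicular from $B$ meets $AC$ at $H=[211]$, with $BH=30^\circ$. Let $M$ be the midpoint of $AB$, and let $U\propto(1,\sqrt2-1,\sqrt2-1)$. The point $U$ lies on $AH$, at $30.36^\circ$ from both $A$ and $B$. Caps are convex, so for $\theta_c\ge30.4^\circ$ the cap about $A$ contains $AMU$ and the cap about $B$ contains $BMUH$.

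There remains the triangle $BHC$, with angles $\theta_*$, $\pi/2$ and $\pi/3$ and area $\theta_*-\pi/6$. The inequality $u_1\le(u_1+u_2)/\sqrt2$ holds at its vertices and hence throughout it, so only the cap about $B$ matters. Since $BC=\theta_*$, we have $F=1$ for $\theta_c\ge\theta_*$. Otherwise the rim of the cap meets $HC$ at a point $X$. The right triangle $BHX$ has the angle $\varphi=\arccos[c/(\sqrt3s)]$ at $B$ and the angle $\psi=\arcsin[1/(2s)]$ at $X$. Subtracting this triangle and the adjoining sector of the cap leaves the uncovered area
\[
\left(\theta_*-\frac\pi6\right)-\left(\varphi+\psi-\frac\pi2\right)-(\theta_*-\varphi)(1-c)
=c(\theta_*-\varphi)+\frac\pi3-\psi .
\]
Multiplication by $48/4\pi$ completes the proof of Eq.~(\ref{F}).

\subsection*{Fluorescence Path Length}
Suppose $\mu=|\bm u\cdot\bm m_j|>c$. Whatever the polarization, each crossing of family $j$ transmits with at least the $s$-polarized Fresnel probability
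\[
T(\mu)=\frac{4\mu q}{(\mu+q)^2},\qquad q=\sqrt{\mu^2-c^2}.
\]
The $k$th crossing occurs within a path $kd_j/\mu$, so the mean path before escape is at most $d_j/(\mu T)$. We sum this bound over all families with $\mu>c$. The sum is invariant under signed permutations, so we may average it isotropically, which makes each $\mu$ uniform on $[0,1]$. Now $\sum_jd_j=(3+6\sqrt2)L$, and
\[
\int_c^1\frac{d\mu}{\mu T}
=\int_c^1\left(\frac1{2\mu}+\frac1{4q}+\frac{q}{4\mu^2}\right)d\mu
=\left[\frac12\ln\big(\mu(\mu+q)\big)-\frac q{4\mu}\right]_c^1
=\frac12\ln\frac1{1-s}-\frac s4 .
\]
This gives Eq.~(\ref{lf}). A photon that would escape after a path $\ell$ is lost on the way with probability at most $\alpha_f\ell+\epsilon N(\ell)$. Averaging with Eq.~(\ref{N}) gives Eq.~(\ref{ext}).

\subsection*{Images of the Port}
A pump ray returns when its straight line meets an image of the port. Reverse the $y$ axis and, in this subsection, quote coordinates in units of $L/7$. Then $\bm e=(1,1,1)/\sqrt3$ and $\bm p=(5,-5,3)$. The image centers form 24 classes modulo $14\mathbb Z^3$, represented by the signed permutations of $(5,5,3)$. In twelve \textit{facing} classes the two 5's have opposite signs, and the port normal makes the angle $\theta_*$ with $\bm e$. In twelve \textit{grazing} classes they have equal signs, and the port is parallel to $\bm e$. Each class consists of columns parallel to $\bm e$, with one image per period $P=2\sqrt3L$. We need two facts about these columns.

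(i) \textit{The only centers on the line through $\bm p$ along $\bm e$ are $\bm p+kP\bm e$ with integer $k$. Every other center is at least $\sqrt{8/3}\,L/7>0.2332L$ from this line.} Indeed, the difference $\bm v$ of two centers has even coordinates. Its squared transverse length $\frac13\sum_{i<k}(v_i-v_k)^2$ is therefore zero or at least $8/3$. For $j=2,4,\dots,12$, the point $\bm p+j(1,1,1)$ has a coordinate congruent to $7$ or $\pm1$ modulo 14, so it is not a center.

(ii) \textit{Projected along $\bm e$, the facing columns lie on two triangular lattices of cell area $\mathcal A=8L^3/(7P)$ and covering radius $D<0.3564L$. The grazing columns lie on twelve translated triangular lattices with $\mathcal A=8L^3/P$ and $D<0.9429L$. Each lattice carries at most one column per site.} Indeed, each class projects onto a translate of the projection $\Gamma_0$ of $14\mathbb Z^3$, which is triangular with cell area $8L^3/P$ and covering radius $2\sqrt2L/3$. This settles the grazing classes. For the facing classes, let $\rho$ be the cyclic shift of coordinates, a rotation by $120^\circ$ about $\bm e$. Modulo 14,
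\[
7\bm p\equiv(7,7,7),\qquad \rho\bm p=(-5,3,5)\equiv2\bm p-(1,1,1).
\]
The projection $\bar{\bm p}$ therefore has order 7 modulo $\Gamma_0$, and the lattice $\Gamma=\Gamma_0+\mathbb Z\bar{\bm p}$ is invariant under $\rho$. Hence $\Gamma$ is triangular, and smaller than $\Gamma_0$ by a linear factor $\sqrt7$. The six classes $\pm\rho^k\bm p$ project onto its distinct cosets $\pm\bar{\bm p}$, $\pm2\bar{\bm p}$ and $\pm4\bar{\bm p}$. Exchanging two coordinates gives a second such lattice for the other six classes.

\subsection*{Pump Return}
First let the directions be uniform in a cone of half-angle $\vartheta$, with $\tau=\tan\vartheta\le0.05$. The solid angle $\Omega$ of this cone satisfies $\pi\tau^2\cos^2\vartheta\le\Omega\le\pi\tau^2$. Let $b=\sqrt6\,r<0.0245L$ be the diameter of the port. Consider an image whose center lies at axial distance $\zeta+b$ and transverse distance $R$ from $\bm p$. A ray that hits it advances axially by between $\zeta$ and $\zeta+2b$. A hit within a path $\ell$ thus requires
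\begin{equation}
\zeta\le\ell,\qquad R\le\tau(\zeta+2b)+b\le\tau\zeta+0.027L .
\label{hit}
\end{equation}
The image has area $\pi r^2/\cos\theta_*$. The cosine of incidence is at most $\cos(\theta_*-\vartheta)$ for a facing image and $\sin\vartheta$ for a grazing one. Dividing the subtended solid angle by $\Omega$ bounds the probability of the hit by
\begin{equation}
\frac{\kappa\,r^2}{\tau^2\zeta^2},\qquad
\kappa=\begin{cases}
(1+\tau/\sqrt2)/\cos\vartheta<1.037 & \text{(facing)},\\
\sqrt{3/2}\,\tau/\cos\vartheta<0.062 & \text{(grazing)}.
\end{cases}
\label{one}
\end{equation}
The return probability is at most the sum of these bounds over all images that satisfy Eq.~(\ref{hit}).

The images ahead of the port in its own column have $\zeta=kP-b\ge3.439kL$, with $k\ge1$. They contribute at most
\begin{equation}
1.037\,\frac{\pi^2}{6}\,\frac{r^2}{\tau^2(3.439L)^2}<0.15\left(\frac r{\tau L}\right)^2 .
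\label{own}
\end{equation}

For every other image that can be hit, fact (i) and Eq.~(\ref{hit}) give $\tau\zeta>0.2062L$. By convexity,
\[
\frac1{\zeta^2}\le\frac1P\int_{\zeta-P/2}^{\zeta+P/2}\frac{dz}{z^2},
\]
and these intervals do not overlap within a column. Since $\tau P/2<0.087L$, every $z$ in such an interval satisfies
\[
z_0\equiv0.119L/\tau\le z\le\ell+P/2,\qquad R\le\tau z+0.114L .
\]
A lattice has at most $\pi(R+D)^2/\mathcal A$ sites in any disk of radius $R$, because their Voronoi cells lie in the concentric disk of radius $R+D$. For each lattice in fact (ii), either there is no such image or
\[
\sum\frac1{\zeta^2}\le\frac{\pi}{\mathcal AP}\int_{z_0}^{\ell+P/2}\left(\tau+\frac{D+0.114L}{z}\right)^2dz
\le\frac{\pi\tau^2}{\mathcal AP}\left(\sqrt\ell+\sqrt{\nu L/\tau}\right)^2,
\qquad \nu=\frac{(D/L+0.114)^2}{0.119}.
\]
The second step uses Minkowski's inequality and $z_0>P/2$. We have $\nu<1.86$ for the two facing lattices and $\nu<9.4$ for the twelve grazing ones. With Eq.~(\ref{one}) and $1/\Lambda=12\pi r^2/(8L^3)$, their total contribution is at most
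\[
\frac{1.21}{\Lambda}\left(\sqrt\ell+\sqrt{1.86L/\tau}\right)^2+\frac{0.062}{\Lambda}\left(\sqrt\ell+\sqrt{9.4L/\tau}\right)^2
\le\frac1\Lambda\left(\sqrt{1.272\,\ell}+\sqrt{2.84L/\tau}\right)^2 ,
\]
again by Minkowski's inequality. Adding Eq.~(\ref{own}) proves Eq.~(\ref{Q}) with $\tau$ in place of $t$.

A symmetric, non-increasing angular profile is a mixture of uniform cones. Its on-axis density is the mixture average of $1/\Omega$, so $\langle\tau^{-2}\rangle\le t^{-2}$. The bound just proved is increasing and concave in $\tau^{-2}$, and Jensen's inequality gives Eq.~(\ref{Q}) in general.

Finally, let $\xi$ be the exponentially distributed absorption distance, with mean $1/\alpha$. A launched photon fails to be absorbed only if it returns or scatters within the path $\xi$. This has probability at most $\langle Q(\xi)+\epsilon N(\xi)\rangle$. The concavity of $Q$ and Eq.~(\ref{N}) give Eq.~(\ref{abs}).

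\subsection*{Plates and Other Kaleidoscopes}
Every reflection in a right prism conserves $|u_z|$. Escape through a large face requires $|u_z|>c$. Escape through a side wall requires $\sqrt{1-u_z^2}>c$, that is, $|u_z|<s$. For isotropic emission $|u_z|$ is uniform on $[0,1]$, which gives Eq.~(\ref{plate}).

Both $F$ and $1-c+s$ are non-decreasing in $\theta_c$. From $15^\circ$ to $22.5^\circ$ we have $9(1-c)>1-c+s$, because $\tan(\theta_c/2)>1/8$. From $22.5^\circ$ to $30^\circ$, $F>0.68$ and $1-c+s<0.64$. From $30^\circ$ to $\theta_*$, $F>0.78$ and $1-c+s<0.77$. Beyond $\theta_*$, $F=1$.

A polyhedral kaleidoscope is a bounded convex polyhedron whose dihedral angles are all submultiples of $\pi$. By Coxeter's classification~\cite{coxeter}, it is a rectangular box, one of three triangular right prisms, or one of three tetrahedra. In suitable axes, all mirror planes of these tetrahedra are of type $\{100\}$ or $\{110\}$. The first four shapes obey Eq.~(\ref{plate}), and the escape cones of the last three are among those of $K$. None therefore has a larger escape fraction.

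The path bound for the LTDW is a case of Kac's recurrence argument~\cite{kac}. An in-plane ray in a square of side $L$ with a $45^\circ$ facet of length $a$ takes at most eight directions. Follow the two facet-filling beams with internal angles $\pm\theta$ until they first reach a wall below the critical angle. By symmetry they have the same mean path $\bar\ell$. By reversibility they never occupy the same position and direction twice. Hence $2a\bar\ell\cos\theta\le8L^2$. For $\theta=0$ there are one beam and four directions, with the same result. Since $\theta<\theta_c$, the values $L=3$~mm and $a=150~\upmu$m give $\bar\ell<0.27$~m in air.

\subsection*{Example Beam}
We represent the Gaussian beam by independent Gaussian distributions of ray position and angle at its waist, which reproduces its paraxial diffraction. Its $1/e^2$ half-angle in diamond ($n=2.42$) is 0.018~rad. We discard the rays beyond 0.032~rad, which carry 0.18\% of the power, and those that miss the port, which carry less than $10^{-5}$. For $p$-polarized input at Brewster's angle, the Fresnel formulas give a reflectance below 0.2\% over the retained cone. We charge this worst-case loss to every ray, so $\eta_{in}>0.996$. The retained profile satisfies the hypotheses of Eq.~(\ref{Q}) with $t=0.0127$, just below $0.018/\sqrt2$. With $\ell$ in meters,
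\[
Q(\ell)\le0.0104+0.0227\left(\sqrt\ell+0.721\right)^2 .
\]
Thus $Q(1/\alpha)<0.028$ for $\alpha=0.45~\mathrm{cm^{-1}}$ and $Q(1/\alpha)<0.057$ for $\alpha=0.02~\mathrm{cm^{-1}}$. Equation~(\ref{ext}) holds for every emitter separately, so it may be multiplied by Eq.~(\ref{abs}) wherever the pump is absorbed. This gives the entries of Table~\ref{table}.

\end{document}
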